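\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Sd}{\mathrm{S}^{d-1}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\mxi}{{\boldsymbol\xi}}
\newcommand{\meta}{{\boldsymbol\eta}}
\newcommand{\mzeta}{{\boldsymbol\zeta}}

\begin{document}

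\title[A short proof of velocity averaging]{A short proof of velocity averaging for diffusive transport equations with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the velocity averaging theorem of Erceg, Mi\v{s}ur and Mitrovi\'c for transport equations with discontinuous flux and degenerate diffusion. It uses neither micro-local defect functionals nor commutation lemmas. We freeze the flux and bound the resulting resolvent uniformly in the coefficients, by viewing it as the restriction of one fixed symbol in more variables. The argument applies to solutions in $\rL^q$ for every $q>1$, whereas the original theorem requires $q>2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Erceg, Mi\v{s}ur and Mitrovi\'c showed in \cite[Theorem 1]{EMM} that velocity averaging survives when the flux has no regularity and the kernel of the diffusion matrix moves with the velocity. Their proof rests on a class of micro-local defect functionals built for the purpose. Our goal is to obtain the same theorem directly from a constant coefficient estimate.

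The theorem concerns solutions $u_n=u_n(\mx,\la)$ of
\begin{equation}\label{eq}
\Div_\mx\bigl(f(\mx,\la)u_n\bigr)=\Div_\mx\bigl(\Div_\mx(a(\la)u_n)\bigr)+\pa_\la G_n+\Div_\mx P_n
\quad\text{in }\mathcal{D}'(\Omega\times S)\,,
\end{equation}
where $\Omega\subseteq\Rd$ and $S\subseteq\R$ are bounded open sets. Here $f$ is the flux, $a$ is the diffusion matrix and $\la$ is the velocity. Time, if present, is one of the components of $\mx$. One asks whether weak convergence of $(u_n)$ forces strong convergence of the averages $\int_S\rho(\la)u_n(\cdot,\la)\,d\la$.

For $a=0$ and $f=f(\la)$, results of this kind go back to \cite{Ago,GLPS}. The $\rL^p$ theory was developed in \cite{DLM}, and a full $\mx$-derivative in the source was allowed in \cite{PS}. A version with degenerate diffusion was formulated in \cite[Theorem C]{LPT}. For coefficients independent of $\mx$, see also \cite{TT}, where quantitative conditions are placed on the symbol, and \cite{Nar}, where the directions of diffusion are fixed. These works are based on the Fourier transform.

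Fluxes that depend roughly on $\mx$ have instead been treated by micro-local defect measures and their variants, following \cite{Ger,LM}. This is the route of \cite{EMM} and also of the two closest later papers. In \cite{EKM}, H-distributions are used to reach all $q>1$ for first order equations. In \cite{EM}, H-measures are used to let $a$ depend on $\mx$ when a second kinetic equation is available.
\smallskip

\noindent\textbf{Notation.}
Fourier transforms are taken in $\mx$ only, $\hat v(\mxi)=\int e^{-i\mx\cdot\mxi}v(\mx)\,d\mx$, and $\cA_\psi v=(\psi\hat v)^\vee$. We write $\|\psi\|_{M_r}$ for the norm of $\cA_\psi$ on $\rL^r$, so that $\|\psi_1\psi_2\|_{M_r}\le\|\psi_1\|_{M_r}\|\psi_2\|_{M_r}$. With
$$
\Lambda(\mxi):=(1+|\mxi|^2)^{1/4}\,,
$$
the space $\rW^{\pm1/2,r}(\Rd)$ is normed by $\|\cA_{\Lambda^{\pm1}}v\|_{\rL^r}$. Thus half derivatives are Fourier multipliers, as in \cite[Section 2]{EMM}. The exponent conjugate to $r$ is $r'$, and $\Sd$ is the unit sphere. Functions with compact support in $\Omega$ are extended by zero.
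\smallskip

\noindent\textbf{Assumptions}
\begin{itemize}
\item[a)] $u_n\rightharpoonup0$ in $\rL^q(\Omega\times S)$, where $q\in(1,\infty]$ (weakly-$\star$ if $q=\infty$);
\item[b)] $a=\sigma^T\sigma$ with a Lipschitz function $\sigma:S\to\R^{d\times d}$;
\item[c)] $f\in\rL^p(\Omega\times S;\Rd)$ with $\frac1p+\frac1q<1$, and every compact $K\subseteq S$ satisfies
\begin{equation}\label{nondeg}
\esssup_{\mx\in\Omega}\sup_{\mxi\in\Sd}\meas\bigl\{\la\in K: f(\mx,\la)\cdot\mxi=a(\la)\mxi\cdot\mxi=0\bigr\}=0\,;
\end{equation}
\item[d)] $G_n\to0$ in $\rL^{r_0}_{loc}\bigl(S;\rW^{-1/2,r_0}_{loc}(\Omega)\bigr)$, where $r_0\in(1,\infty)$;
\item[e)] $P_n\to0$ in $\rL^{p_0}_{loc}(\Omega\times S;\Rd)$, where $p_0\in(1,\infty)$.
\end{itemize}

\begin{theorem}\label{main}
Suppose that $d\ge1$ and that \eqref{eq} and {\rm(a)--(e)} hold. Then, for every $\rho\in\rL^\infty(S)$,
$$
\int_S\rho(\la)u_n(\cdot,\la)\,d\la\longrightarrow0\quad\text{in }\rL^1(\Omega)\,.
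$$
\end{theorem}

This contains \cite[Theorem 1]{EMM}, where in addition $d\ge2$, $q>2$, $\rho\in\rC_c(S)$, and the functions $u_n$ are supported in $\Omega\times S$ and solve the equation on all of $\R^{d+1}$. We have not found the range $1<q\le2$ in the literature at this level of generality. The two variants in \cite[Corollaries 2 and 3]{EMM} follow as well.

\begin{corollary}\label{cor}
Theorem \ref{main} remains true after either of the following changes.
\begin{itemize}
\item[(i)] In {\rm(b)}, $\sigma$ is only Lipschitz in a neighbourhood of almost every point of $S$.
\item[(ii)] In place of {\rm(b)} and {\rm(d)}, $a$ is Lipschitz, symmetric and positive semi-definite, and $G_n\to0$ in $\rL^{r_0}_{loc}(\Omega\times S)$ for some $r_0>1$.
\end{itemize}
\end{corollary}

In the proof we replace $f(\mx,\la)$ by an arbitrary smooth field $b(\la)$, treat the difference as a source, and multiply the transformed equation by
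\begin{equation}\label{R}
R=\frac{1}{1+\eps|\mxi|+|\sigma\mxi|^2+i\,b\cdot\mxi}\,,\qquad 0<\eps\le1\,.
\end{equation}
Two observations then suffice.
\begin{itemize}
\item If $\eps\mxi$, $\sigma\mxi$ and $b\cdot\mxi$ are regarded as independent variables, no parameter is left in \eqref{R}. Restriction to a subspace does not increase multiplier norms, so the bounds we need are automatically uniform in $\eps$, $b$ and $\sigma$. The rank and the kernel of $a$ play no role.
\item The resulting estimate holds with the same constant for every cut-off in $\mx$. It is therefore a pointwise inequality between weak limits, and in that inequality we may let $b$ tend to $f(\mx,\cdot)$ at each point $\mx$ separately.
\end{itemize}
The first observation replaces the symbol computations of \cite[Section 2 and Appendix]{EMM}. The second replaces the commutation lemma and all of \cite[Section 3]{EMM}, that is, the construction of the defect functional, its extension to rough test functions, and its localisation principle. Beyond basic real analysis, we use the classical theorems of Marcinkiewicz, de Leeuw and Rellich, and standard interpolation.

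Several ingredients are borrowed. Adding a damping term to both sides of the equation is a standard device, see \cite{BD,PS}, and so is interpolation between a small $\rL^2$ bound and a uniform $\rL^r$ bound \cite{DLM,PS}. Our uniform multiplier bounds are close in spirit to the truncation property of \cite[Section 2.4]{TT}. From \cite{EMM} we take the use of the Marcinkiewicz theorem for denominators containing $|\mxi|+|\sigma\mxi|^2$, and the factorisation \eqref{dR} that gains half a derivative. Passing from estimates with cut-offs to inequalities between weak limits is familiar from concentration-compactness \cite{Lio}.

Section \ref{sec:mult} contains the multiplier bounds, Section \ref{sec:frozen} applies them to the equation with frozen flux, and Section \ref{sec:proof} concludes.

\section{Results on Fourier multiplier operators}\label{sec:mult}

We quote two classical theorems. In both, $1<r<\infty$.

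\begin{theorem}[Marcinkiewicz; see {\cite[Corollary 5.2.5]{Gra}}]\label{marc}
Let $\Psi$ be a bounded function on $\R^N$. Suppose that, off the coordinate hyperplanes, $\Psi$ is of class $\rC^N$ and $|\my^\alpha\pa^\alpha\Psi(\my)|\le A$ for all $|\alpha|\le N$. Then $\|\Psi\|_{M_r}\le C_{N,r}A$.
\end{theorem}

\begin{theorem}[de Leeuw \cite{dL}; see also \cite{Jod}]\label{leeuw}
If $\Psi$ is bounded and continuous on $\R^N$ and $J:\Rd\to\R^N$ is linear and injective, then $\|\Psi\circ J\|_{M_r(\Rd)}\le\|\Psi\|_{M_r(\R^N)}$.
\end{theorem}

The latter is often stated for $J\mxi=(\mxi,0)$. The two forms are equivalent, because invertible linear changes of variables preserve multiplier norms \cite[Proposition 2.5.14]{Gra}.

\begin{lemma}\label{mult}
Let $\eps\in(0,1]$, $b\in\Rd$, $\sigma\in\R^{d\times d}$ and $r\in(1,\infty)$, and define $R$ by \eqref{R}. The $M_r$-norms of
$$
R\,,\qquad \eps|\mxi|R\,,\qquad \eps\xi_jR\,,\qquad \sqrt\eps\,\Lambda R\,,\qquad \sqrt\eps\,\Lambda\,(\sigma\mxi)_jR\qquad(1\le j\le d)
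$$
are bounded by a constant that depends only on $d$ and $r$.
\end{lemma}

\begin{proof}
For $\my=(\mzeta,\meta,\tau)\in\Rd\times\Rd\times\R$ and $\mxi\in\Rd$, put
$$
\Phi(\my)=1+|\mzeta|+|\meta|^2+i\tau\,,\qquad w(\mzeta)=(\eps^2+|\mzeta|^2)^{1/4}\,,\qquad J\mxi=(\eps\mxi,\sigma\mxi,b\cdot\mxi)\,.
$$
The five symbols have the form $\Psi\circ J$, where $\Psi=g/\Phi$ and $g$ is, respectively,
$$
1\,,\qquad|\mzeta|\,,\qquad\zeta_j\,,\qquad w\,,\qquad w\eta_j\,.
$$
Each $\Psi$ is continuous and $J$ is injective. By Theorem \ref{leeuw}, we only have to verify the hypothesis of Theorem \ref{marc} for $\Psi$, with $A$ depending only on $d$.

Since $w^2\le1+|\mzeta|$, we have $|g|\le\operatorname{Re}\Phi$ in all five cases. The functions $|\mzeta|$ and $w$ are smooth away from the origin and homogeneous, in $\mzeta$ and in $(\eps,\mzeta)$ respectively. Hence, off the coordinate hyperplanes,
$$
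|\my^\alpha\pa^\alpha g|\le C_\alpha|g|\le C_\alpha|\Phi|\qquad\text{and}\qquad|\my^\alpha\pa^\alpha\Phi|\le C_\alpha|\Phi|\,,
$$
with $C_\alpha$ independent of $\eps$. The Leibniz rule for $g=\Phi\Psi$ gives
$$
\my^\alpha\pa^\alpha\Psi=\frac{\my^\alpha\pa^\alpha g}{\Phi}-\sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}\frac{\my^\beta\pa^\beta\Phi}{\Phi}\;\my^{\alpha-\beta}\pa^{\alpha-\beta}\Psi\,,
$$
and the required bounds follow by induction on $|\alpha|$.
\end{proof}

Now let $\la$ range over a compact set $K\subseteq S$. For a measurable symbol $\psi(\mxi,\la)$ we define
$$
\cT_\psi v:=\int_K\cA_{\psi(\cdot,\la)}v(\cdot,\la)\,d\la\,,
$$
summing over the components if $\psi$ and $v$ are vector valued. By the inequalities of Minkowski and H\"older,
\begin{equation}\label{T}
\|\cT_\psi v\|_{\rL^r(\Rd)}\le\meas(K)^{1/r'}\esssup_{\la\in K}\|\psi(\cdot,\la)\|_{M_r}\,\|v\|_{\rL^r(\Rd\times K)}\,.
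\end{equation}
From here on, $R=R(\mxi,\la)$ is given by \eqref{R} with $\sigma=\sigma(\la)$ from (b) and with $b=b(\la)$ in $\rL^1(K;\Rd)$. Non-degeneracy will enter only through the number
$$
\omega_\eps(b):=\sup_{\mxi\in\Sd}\int_K\frac{\eps^2}{\eps^2+|\sigma(\la)\mxi|^2+|b(\la)\cdot\mxi|^2}\,d\la\,.
$$

\begin{lemma}\label{small}
Let $1<s<2$.
\begin{itemize}
\item[(i)] There are $C,\vartheta>0$, depending only on $d$, $s$ and $K$, such that
$$
\|\cT_{\eps|\mxi|R}\,v\|_{\rL^s(\Rd)}\le C\,\omega_\eps(b)^\vartheta\,\|v\|_{\rL^s(\Rd\times K)}\,.
$$
\item[(ii)] For fixed $\eps$, the map $\omega_\eps$ is continuous on $\rL^1(K;\Rd)$.
\item[(iii)] If $\{\la\in K: b(\la)\cdot\mxi=a(\la)\mxi\cdot\mxi=0\}$ is a null set for every $\mxi\in\Sd$, then $\omega_\eps(b)\to0$ as $\eps\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
$$
|R|^{-2}=\bigl(1+\eps|\mxi|+|\sigma\mxi|^2\bigr)^2+|b\cdot\mxi|^2\ge\eps^2|\mxi|^2+|\sigma\mxi|^2+|b\cdot\mxi|^2\,.
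$$
The right-hand side is homogeneous of degree two, so $\int_K\eps^2|\mxi|^2|R|^2\,d\la\le\omega_\eps(b)$ for all $\mxi\in\Rd$. By Plancherel's theorem and the Cauchy--Schwarz inequality in $\la$, the norm of $\cT_{\eps|\mxi|R}$ from $\rL^2$ to $\rL^2$ is at most $\omega_\eps(b)^{1/2}$. For $r=(1+s)/2$, Lemma \ref{mult} and \eqref{T} bound its norm from $\rL^r$ to $\rL^r$ independently of $\eps$, $b$ and $\sigma$. As $r<s<2$, the Riesz--Thorin theorem gives the claim.

(ii) For $c\ge0$ the function $t\mapsto\eps^2/(\eps^2+c+t^2)$ is Lipschitz with constant $1/\eps$. Hence $|\omega_\eps(b)-\omega_\eps(\tilde b)|\le\eps^{-1}\|b-\tilde b\|_{\rL^1(K)}$.

(iii) By dominated convergence, the integrals defining $\omega_\eps(b)$ are continuous in $\mxi$. Since $|\sigma\mxi|^2=a\mxi\cdot\mxi$, they decrease to zero for each $\mxi\in\Sd$ as $\eps\downarrow0$. By Dini's theorem the convergence is uniform on $\Sd$.
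\end{proof}

\section{A local estimate with frozen flux}\label{sec:frozen}

Assume the hypotheses of Theorem \ref{main}. Since $\Omega\times S$ is bounded, we may lower $p$ and $q$ so that both are finite and still $\frac1p+\frac1q<1$. Fix $s\in(1,2)$ with
\begin{equation}\label{s}
\frac1p+\frac1q\le\frac1s\,,\qquad s\le\min\{p_0,r_0\}\,.
\end{equation}
Then $s<q$, and both $u_n$ and $fu_n$ tend to zero weakly in $\rL^s(\Omega\times S)$. Moreover, (d) and (e) hold with $s$ in place of $r_0$ and $p_0$. For (d), note that multiplication by a test function maps $\rW^{k,r_0}(\Rd)$ boundedly to $\rW^{k,s}(\Rd)$ for $k=0$ and $k=-1$, and hence for $k=-1/2$ by complex interpolation.

Fix also $\rho\in\rC_c^\infty(S)$, and put $K=\supp\rho$ and $\bar u_n=\int_K\rho(\la)u_n(\cdot,\la)\,d\la$.

\begin{proposition}\label{local}
There are $C,\vartheta>0$, depending only on $d$, $s$ and $\rho$, with the following property. For any fixed $\eps\in(0,1]$, $b\in\rC^1(\R;\Rd)$ and $\varphi\in\rC_c^\infty(\Omega)$, as $n\to\infty$,
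$$
\|\varphi\bar u_n\|_{\rL^s(\Omega)}\le C\,\omega_\eps(b)^\vartheta\|\varphi u_n\|_{\rL^s(\Omega\times K)}+\frac C\eps\,\|\varphi(f-b)u_n\|_{\rL^s(\Omega\times K)}+o(1)\,.
$$
\end{proposition}

\begin{proof}
Write $a:D^2=\sum_{j,k}a_{jk}\pa_{x_j}\pa_{x_k}$. By \eqref{eq} and the product rule, $v_n=\varphi u_n$ satisfies
\begin{equation}\label{frozen}
v_n+b\cdot\nabla_\mx v_n-a:D^2v_n=\Div_\mx Q_n+g_n+\Div_\mx(\sigma^Th_n)+\pa_\la(\varphi G_n)
\end{equation}
on $\Rd\times S$, where
\begin{align*}
Q_n&=\varphi(b-f)u_n+\varphi P_n\,,\\
g_n&=(\varphi+f\cdot\nabla\varphi+a:D^2\varphi)u_n-P_n\cdot\nabla\varphi\,,\\
h_n&=-2u_n\,\sigma\nabla\varphi\,.
\end{align*}
In $\rL^s(\Rd\times K)$, the sequences $g_n$ and $h_n$ tend to zero weakly, while $\varphi P_n$ and $\Gamma_n:=\cA_{1/\Lambda}(\varphi G_n)$ tend to zero strongly.

Take the Fourier transform of \eqref{frozen} and add $\eps|\mxi|\hat v_n$ to both sides:
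$$
R^{-1}\hat v_n=\eps|\mxi|\hat v_n+i\mxi\cdot\hat Q_n+\hat g_n+i\sigma\mxi\cdot\hat h_n+\Lambda\,\pa_\la\hat\Gamma_n\,.
$$
All terms of \eqref{frozen} have compact support in $\mx$. Thus, for each fixed $\mxi$, this identity holds in $\mathcal D'(S)$, and $\hat v_n,\hat Q_n,\hat g_n,\hat h_n,\hat\Gamma_n$ are locally integrable in $\la$. It follows that $\hat\Gamma_n(\mxi,\cdot)\in\rW^{1,1}_{loc}(S)$. We may therefore multiply by the compactly supported Lipschitz function $\rho R(\mxi,\cdot)$, integrate in $\la$, and integrate by parts in the last term. Inverting the Fourier transform, we obtain
\begin{equation}\label{split}
\begin{split}
\varphi\bar u_n={}&\cT_{\eps|\mxi|R}(\rho v_n)+\cT_{iR\mxi}(\rho Q_n)\\
&+\Bigl[\cT_R(\rho g_n)+\cT_{iR\sigma\mxi}(\rho h_n)\Bigr]-\cT_{\Lambda\pa_\la(\rho R)}\Gamma_n\,.
\end{split}
\end{equation}
We estimate the four terms in $\rL^s(\Omega)$.

The first is at most $C\omega_\eps(b)^\vartheta\|\varphi u_n\|_{\rL^s(\Omega\times K)}$ by Lemma \ref{small}(i).

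By Lemma \ref{mult} and \eqref{T}, the second is at most
$$
\frac C\eps\,\|Q_n\|_{\rL^s(\Omega\times K)}\le\frac C\eps\,\|\varphi(f-b)u_n\|_{\rL^s(\Omega\times K)}+o(1)\,.
$$

For the bracket we apply Lemma \ref{mult} and \eqref{T} to $\Lambda R$ and $\Lambda R\sigma\mxi$. They show that $\cT_R$ and $\cT_{iR\sigma\mxi}$ are bounded from $\rL^s(\Rd\times K)$ to $\rW^{1/2,s}(\Rd)$. By Rellich's theorem these operators are compact into $\rL^s(\Omega)$. As $g_n,h_n\rightharpoonup0$, the bracket is $o(1)$.

Finally, for a.e.~$\la\in K$,
\begin{equation}\label{dR}
\Lambda\,\pa_\la(\rho R)=\rho'\,(\Lambda R)-2\rho\,(\Lambda R\,\sigma\mxi)\cdot(R\,\sigma'\mxi)-i\rho\,(\Lambda R)(R\,b'\cdot\mxi)\,.
\end{equation}
Since $\sigma'$ and $b'$ are bounded on $K$, Lemma \ref{mult} bounds the $M_s$-norm of each factor in parentheses on the right, uniformly in $\la$. By \eqref{T} and $\Gamma_n\to0$, the last term of \eqref{split} is $o(1)$ as well.
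\end{proof}

Note that $b'$, $\sigma'$ and the derivatives of $\varphi$ affect only the term $o(1)$. This is why, once $n\to\infty$, we can concentrate $\varphi$ at a point and let $b$ approach a rough function.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sequence $(u_n)$ is bounded in $\rL^q$ and $\rC_c^\infty(S)$ is dense in $\rL^{q'}(S)$. We may therefore take $\rho\in\rC_c^\infty(S)$ and keep the setting of Section \ref{sec:frozen}. It suffices to show that every subsequence of $(\bar u_n)$ has a further subsequence that tends to zero in $\rL^s(\Omega)$.

Put $U_n(\mx)=\|u_n(\mx,\cdot)\|_{\rL^q(K)}$. Both $|\bar u_n|^s$ and $U_n^s$ are bounded in the reflexive space $\rL^{q/s}(\Omega)$. Along a further subsequence we thus have
$$
|\bar u_n|^s\rightharpoonup m\,,\qquad U_n^s\rightharpoonup U\qquad\text{in }\rL^{q/s}(\Omega)\,.
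$$
Since $\|\bar u_n\|^s_{\rL^s(\Omega)}\to\int_\Omega m\,d\mx$, it remains to prove that $m=0$.

For $b\in\rC^1(\R;\Rd)$ let $\delta_b(\mx)=\|f(\mx,\cdot)-b\|_{\rL^p(K)}$. Raising the estimate of Proposition \ref{local} to the power $s$ and using H\"older's inequality in $\la$, we get
$$
\int_\Omega|\varphi|^s|\bar u_n|^s\,d\mx\le C\int_\Omega|\varphi|^s\bigl(\omega_\eps(b)^{\vartheta s}+\eps^{-s}\delta_b^s\bigr)U_n^s\,d\mx+o(1)\,,
$$
with $C$ independent of $\eps$, $b$ and $\varphi$. By \eqref{s}, $\delta_b^s\in\rL^{p/s}(\Omega)\subseteq\rL^{(q/s)'}(\Omega)$. We can therefore let $n\to\infty$:
$$
\int_\Omega|\varphi|^s\,m\,d\mx\le C\int_\Omega|\varphi|^s\bigl(\omega_\eps(b)^{\vartheta s}+\eps^{-s}\delta_b^s\bigr)U\,d\mx\qquad\text{for all }\varphi\in\rC_c^\infty(\Omega)\,.
$$
Take $\varphi=t^{-d/s}\varphi_0((\cdot-\mx)/t)$ with a fixed non-zero $\varphi_0\in\rC_c^\infty(\Rd)$, and let $t\to0$. The Lebesgue differentiation theorem gives
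\begin{equation}\label{point}
0\le m(\mx)\le C\Bigl(\omega_\eps(b)^{\vartheta s}+\eps^{-s}\|f(\mx,\cdot)-b\|^s_{\rL^p(K)}\Bigr)U(\mx)\qquad\text{for a.e. }\mx\in\Omega\,.
\end{equation}

Let $B$ be the set of $\Rd$-valued polynomials in $\la$ with rational coefficients. It is countable and dense in $\rL^p(K;\Rd)$. Almost every $\mx\in\Omega$ has all of the following properties:
\begin{itemize}
\item \eqref{point} holds for every $b\in B$ and every rational $\eps\in(0,1]$;
\item $U(\mx)<\infty$ and $f(\mx,\cdot)\in\rL^p(K;\Rd)$;
\item $f(\mx,\cdot)$ satisfies the hypothesis of Lemma \ref{small}(iii), by \eqref{nondeg}.
\end{itemize}
Fix such a point and a rational $\eps$, and let $b\in B$ tend to $f(\mx,\cdot)$ in $\rL^p(K;\Rd)$. By Lemma \ref{small}(ii), inequality \eqref{point} becomes
$$
0\le m(\mx)\le C\,\omega_\eps\bigl(f(\mx,\cdot)\bigr)^{\vartheta s}\,U(\mx)\,.
$$
By Lemma \ref{small}(iii), the right-hand side tends to zero with $\eps$. Hence $m(\mx)=0$.
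\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The points near which $\sigma$ is Lipschitz form an open set $S_0\subseteq S$ of full measure, so $\rC_c^\infty(S_0)$ is dense in $\rL^{q'}(S)$. For $\rho\in\rC_c^\infty(S_0)$ the proof above applies on $\Omega\times S_0$, as it uses only that $\sigma$ is locally Lipschitz.

(ii) Take $\sigma=a^{1/2}$, which is continuous. The symbol $R$ is still Lipschitz in $\la$, because $|\sigma\mxi|^2=a\mxi\cdot\mxi$. The derivative $\sigma'$ was needed only for the last term of \eqref{split}. We now write that term as $\cT_{\pa_\la(\rho R)}(\varphi G_n)$, where
$$
\pa_\la(\rho R)=\rho'R-\rho\sum_{j,k=1}^d a'_{jk}\,(\xi_jR)(\xi_kR)-i\rho R\,(R\,b'\cdot\mxi)\,.
$$
By Lemma \ref{mult}, the $M_s$-norm of this symbol is bounded uniformly for a.e.~$\la\in K$. Since $\varphi G_n\to0$ in $\rL^s(\Rd\times K)$, the term tends to zero by \eqref{T}. The rest of the proof is unchanged.
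\end{proof}

\begin{thebibliography}{99}

\bibitem{Ago} V.~I.~Agoshkov, \emph{Spaces of functions with differential-difference characteristics and the smoothness of solutions of the transport equation}, Dokl. Akad. Nauk SSSR \textbf{276} (1984), 1289--1293.

\bibitem{BD} F.~Bouchut, L.~Desvillettes, \emph{Averaging lemmas without time Fourier transform and application to discretized kinetic equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 19--36.

\bibitem{dL} K.~de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. (2) \textbf{81} (1965), 364--379.

\bibitem{DLM} R.~J.~DiPerna, P.-L.~Lions, Y.~Meyer, \emph{$L^p$ regularity of velocity averages}, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire \textbf{8} (1991), 271--287.

\bibitem{EKM} M.~Erceg, K.~H.~Karlsen, D.~Mitrovi\'c, \emph{Velocity averaging under minimal conditions for deterministic and stochastic kinetic equations with irregular drift}, arXiv:2311.01234.

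\bibitem{EMM} M.~Erceg, M.~Mi\v{s}ur, D.~Mitrovi\'c, \emph{Velocity averaging for diffusive transport equations with discontinuous flux}, J. London Math. Soc. (2) \textbf{107} (2023), 658--703. Numbering follows the arXiv version.

\bibitem{EM} M.~Erceg, D.~Mitrovi\'c, \emph{Degenerate parabolic equations -- compactness and regularity of solutions}, arXiv:2309.00691.

\bibitem{Ger} P.~G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame, R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.

\bibitem{Gra} L.~Grafakos, \emph{Classical Fourier Analysis}, 2nd ed., Springer, 2008.

\bibitem{Jod} M.~Jodeit, \emph{A note on Fourier multipliers}, Proc. Amer. Math. Soc. \textbf{27} (1971), 423--424.

\bibitem{LM} M.~Lazar, D.~Mitrovi\'c, \emph{Velocity averaging -- a general framework}, Dyn. Partial Differ. Equ. \textbf{9} (2012), 239--260.

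\bibitem{Lio} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145--201.

\bibitem{LPT} P.-L.~Lions, B.~Perthame, E.~Tadmor, \emph{A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. \textbf{7} (1994), 169--191.

\bibitem{Nar} J.~F.~Nariyoshi, \emph{Critical velocity averaging lemmas}, arXiv:2011.14023.

\bibitem{PS} B.~Perthame, P.~E.~Souganidis, \emph{A limiting case for velocity averaging}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 591--598.

\bibitem{TT} E.~Tadmor, T.~Tao, \emph{Velocity averaging, kinetic formulations, and regularizing effects in quasi-linear PDEs}, Comm. Pure Appl. Math. \textbf{60} (2007), 1488--1521.

\end{thebibliography}

\end{document}
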